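\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{propto}[theo]{Proposition${}^{\to}$}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{hypo}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Qpb}{\overline{\mathbf{Q}}_p}
\newcommand{\Zpb}{\overline{\mathbf{Z}}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ot}{\otimes}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rT}{\mathrm{T}}
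\newcommand{\rU}{\mathrm{U}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short construction of the Euler system of Theta cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be an automorphic conjugate-symplectic Galois representation of a CM field, of even dimension and minimal regular Hodge--Tate type. A theorem of Disegni states that, under a modularity hypothesis, the Theta cycle of $\rho$ is the base class of an Euler system in the sense of Jetchev--Nekov\'a\v{r}--Skinner. We give a short proof, which also removes the restriction on the ramification of $\rho$ at the ordinary places.

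We weight special cycles by Schwartz functions of one more variable, which runs over the connected components of the Shimura variety. The vertical norm relations then hold by definition, the horizontal ones reduce to an identity of Tamagawa, and integrality requires no computation of stabilisers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kolyvagin's bound for the Selmer group of an elliptic curve \cite{Kol} rests on the fact that a Heegner point lies at the bottom of a norm-compatible family over ring class fields. For conjugate-symplectic Galois representations of higher dimension, the role of Heegner points is played by the Theta cycles of \cite{cet}. These come from the arithmetic theta series of Kudla and Liu \cite{Kud,Liu}, and their heights are related to derivatives of $L$-functions in \cite{LL,DL}.

Jetchev, Nekov\'a\v{r} and Skinner have axiomatised the families that make Kolyvagin's argument work in this setting (see \cite[\S 8]{ACR}). Disegni calls them \emph{JNS Euler systems}, and the main theorem of \cite{D} places Theta cycles at the bottom of one. We give a shorter proof of that theorem, under weaker assumptions.

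\subsection{Main result}
Let $E$ be a CM field, with maximal totally real subfield $F$ and complex conjugation $\mathrm c$. Let $n=2r$, and let $\rho\colon G_E\to\GL_n(\Qpb)$ be an irreducible geometric representation. As in \cite[\S 1.1]{D}, we assume that:
\begin{enumerate}
\item $\rho$ is conjugate-symplectic; in particular $\rho^{\mathrm c}\cong\rho^*(1)$;
\item its Hodge--Tate weights are $-r,\dots,r-1$ for every $p$-adic embedding of $E$, the cyclotomic character having weight $-1$;
\item $\rho$ is automorphic: under any embedding $\Qpb\to\bC$, we have $L(\rho,s)=L(\Pi,s+1/2)$ for a cuspidal representation $\Pi$ of $\GL_n(\A_E)$.
\end{enumerate}

Let $\sM_1$ be any set of finite places $v\nmid p$ of $F$ that are split in $E$, unramified over $\Q$, and above which $\rho$ is unramified. Let $\wp$ be any set of places $v\mid p$ of $F$ that are split in $E$ and above which $\rho$ is \emph{Panchishkin-ordinary}. This means that for both $w\mid v$, the restriction $\rho_w$ to $G_{E_w}$ sits in an exact sequence
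\[0\to\rho_w^+\to\rho_w\to\rho_w^-\to0\]
where $\rho_w^+$ has negative and $\rho_w^-$ has non-negative Hodge--Tate weights. Write $\sM[\wp]$ for the set of products of distinct places in $\sM_1$ with arbitrary powers of places in $\wp$. For $m\in\sM[\wp]$ we have a ring class field $E[m]$, and we set $E[0]=E$.

\begin{theoA}\label{A}
Suppose that $\varepsilon(\rho)=-1$, that $F\ne\Q$ or $n=2$, and that Hypotheses \ref{coh} (cohomology) and \ref{mod} (modularity) hold. Then the classes
\[\Theta_m\in H^1_f(E[m],\rho),\qquad m\in\sM[\wp]\cup\{0\},\]
of Definition \ref{def} are a JNS Euler system.

The base class $\Theta_0$ is the Theta cycle $\Theta_\rho(\lambda)$ attached to an element $\lambda$ of the line $\Lambda_\rho$ of \cite{cet}. We have $\lambda\ne0$ if and only if $\rho$ is exceptional at no place of $\wp$, which is the case if $\rho$ is crystalline above $\wp$.
\end{theoA}

The Euler-system properties are spelled out in Theorem \ref{main}, and exceptional places are defined in \S\ref{test}. Both hypotheses are among those of \cite{D}.

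\begin{rema}\label{compare}
This is \cite[Theorem A]{D}, together with its accompanying nonvanishing statement, and it has the same consequences for the Beilinson--Bloch--Kato conjectures. In \cite{D}, the representation $\rho$ must moreover be crystalline above $\wp$ or satisfy a supercuspidality condition there. We need neither. Our definition of the higher classes departs from that of \cite{D} in two respects.
\begin{enumerate}
\item[(a)] There, one sums certain cycles $Z^C(x)_K$ over the $K$-orbits of vectors $x$. Replacing $x$ by $kx$ conjugates the cycle by $\det k$, so the sum has to be normalised when $\det K\not\subset C$. We do this explicitly in \eqref{Phi}.
\item[(b)] There, generating series over $E[m]$ are projected to an automorphic representation, which requires their modularity. Restricting cycles to a connected component mixes $\rho$ with its twists, so we prefer not to rely on this, and we use finitely many Fourier coefficients instead. Granting modularity over $E[m]$, our proof also applies to the projected classes, with the test vectors of \cite{D}: see \S\ref{variant}.
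\end{enumerate}
\end{rema}

\begin{rema}
We know of no earlier proof besides that of \cite{D}. From it we take the use of connected components, the function $\phi^\bullet$ of \S\ref{horiz}, and the Godement--Jacquet model; \S\ref{nv} is a shortened form of its last computation. Adding a $\rU(1)$-variable is a device of Loeffler \cite{Loe} and Graham--Shah \cite{GS}. Lai--Skinner \cite{LS} and Cai--Fan--Lai \cite{CFL} observed, for spherical varieties, that the natural integral structure is then given by integer-valued functions, and \cite{CFL} suggests that arithmetic theta lifts should fit the same picture. The link between vertical norm relations and open orbits of parabolic subgroups is due to Loeffler \cite{Loe}.
\end{rema}

\subsection{Idea of the proof}
Let $\Gamma$ be the group of geometric components of the tower of Shimura varieties, which is also a Galois group. A Schwartz function $\Phi(\bx,t)$, where $\bx$ is an $r$-tuple of vectors and $t\in\Gamma$, defines a special cycle. The cycle is integral at level $K$ as soon as $\Phi$ is integral and $K$-invariant. We obtain $\Theta_m$ by imposing a congruence modulo $m$ on the product of $t$ and some determinants. Taking a trace just relaxes the congruence.

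At $v\in\sM_1$, the determinant is that of a matrix in the linear model of the Weil representation. The partial Fourier transform relating the two models preserves $p$-integrality because $v\nmid p$. This replaces the study of stabilisers and of divisibility by $q-1$ in \cite[\S 3.2]{D}. The norm relation is an identity of Schwartz functions, so it needs neither modularity nor multiplicity one.

At $v\in\wp$, we use a single Schwartz function for all $m$, and pair it with a linear form on a Jacquet module. The norm relation is then a tautology, and Jacquet's lemma gives integrality. This replaces the sequence of Schwartz functions and the formulas for ordinary vectors in \cite[\S 3.3]{D}.

Section \ref{global} contains the construction and deduces the theorem from three local statements, which are marked with an arrow as in \cite{D}. Section \ref{local} proves them.

\section{The Euler system of Theta cycles}\label{global}

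\subsection{Setup}

\subsubsection{Notation}
Let $\A$ be the ad\`eles of $F$ and $\psi$ the standard additive character. We fix an isomorphism $\Qpb\cong\bC$. Functions take values in $\Qpb$, and are called \emph{integral} if they take values in $\Zpb$. For a $G_E$-stable lattice $\rho_0\subset\rho$, we write $H^1_f(E',\rho_0)$ for the set of classes in $H^1_f(E',\rho)$ that come from $H^1(E',\rho_0)$.

Let $\rT=\rU(1)$, and let $\nu$ denote the determinant from any unitary group to $\rT$. The profinite group $\Gamma=\rT(F)\backslash\rT(\A^\infty)$ is a quotient of $G_E$, through the map $z\mapsto z/z^{\mathrm c}$ on id\`eles and the Artin map sending uniformisers to geometric Frobenius elements $\Fr_w$. An open subgroup $C\subset\Gamma$ has a fixed field $E_C$. For $m\in\sM[\wp]$, let $C(m)\subset\Gamma$ be the image of $\rT(\A^\infty)\cap(1+m\widehat{\sO}_E)$, and let $C(0)=\Gamma$; then $E[m]=E_{C(m)}$. Put
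\[\Sel=\varinjlim_C H^1_f(E_C,\rho).\]
Then $H^1_f(E_C,\rho)=\Sel^C$, and $\Tr_{E_{C'}/E_C}=\sum_{\gamma\in C/C'}\gamma$ for $C'\subset C$.

\subsubsection{Automorphic representations}
By \cite{Car12,Car14}, at every finite place $w$ the representation $\Pi_w$ is tempered and corresponds to the Frobenius-semisimplification of $\WD(\rho_w)$. Here and below, the local Langlands correspondence is shifted by $1/2$ as in condition (3). In particular, $\rho$ is pure of weight $-1$ at all finite places.

We use the following objects from \cite[\S\S 3--4]{cet}.
\begin{itemize}
\item The quasisplit group $\rG=\rU(r,r)$, and a space $\sH$ of holomorphic modular forms on it. The Fourier coefficients $c_{T,a}\colon\sH\to\Qpb$ are indexed by the totally positive semidefinite hermitian $r\times r$ matrices $T$ over $E$ and by $a\in\GL_r(\A_E^\infty)$. Their common kernel is zero.
\item A representation $\pi\subset\sH$ of $\rG(\A^\infty)$ with base change $\Pi$, and the projection $(-)_\pi\colon\sH\to\pi$.
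\item An incoherent totally definite hermitian space $V$ of dimension $n$, its unitary group $\rH$, and the Weil representation $\omega$ of $\rG(\A^\infty)\times\rH(\A^\infty)$ on the Schwartz space $\sS=\sS(V^r_{\A^\infty})$.
\item A representation $\sigma$ of $\rH(\A^\infty)$ with base change $\Pi$, such that
\[\Lambda_\rho=(\pi^\vee\ot\sS\ot\sigma)_{\rG(\A^\infty)\times\rH(\A^\infty)}\]
is a line. The pair $(V,\sigma)$ exists because $\varepsilon(\rho)=-1$.
\end{itemize}
The line $\Lambda_\rho$ is the restricted tensor product of analogous local lines $\Lambda_v$. At unramified places, including those in $\sM_1$, the triple of spherical vectors generates $\Lambda_v$ \cite[Proposition 3.6]{cet}.

\subsubsection{Shimura varieties}
For neat open compact $K\subset\rH(\A^\infty)$, we have a Shimura variety $X_K$ over $E$ with
\[X_K(\bC)=\rU(V')(F)\backslash D\times\rH(\A^\infty)/K .\]
Here $V'$ is the hermitian space over $E$ that has signature $(n-1,1)$ at the chosen archimedean place and agrees with $V$ elsewhere, and $D$ is the ball of negative lines. The variety $X_K$ is projective or is a curve; in the latter case we compactify it and take closures of cycles. The map $\nu$ identifies $\varprojlim_K\pi_0(X_{K,\overline E})$ with $\Gamma$. With the conventions of \cite{D}, the reciprocity law says that $G_E$ acts on this set by translation, through $G_E\to\Gamma$.

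The group $\rH(\A^\infty)$ acts on cycles and cohomology by pullback. We need the following part of the description of the cohomology assumed in \cite[\S 2.1]{D}.

\begin{hypo}\label{coh}
There is an $\rH(\A^\infty)\times G_E$-equivariant surjection
\[\mathrm{pr}\colon\varinjlim_K H^{2r-1}(X_{K,\overline E},\Qpb(r))\to\sigma^\vee\ot\rho .\]
\end{hypo}

\subsubsection{Split places}\label{split}
For each $v\in\sM_1\cup\wp$, choose either of the places $w\mid v$ of $E$, and call the other one $\bar w$. Let $\sO_v$, $\varpi$, $q$ be the ring of integers, a uniformiser, and the residue cardinality of $F_v$. The choice of $w$ and of a basis gives
\[\rT(F_v)=F_v^\times,\qquad \rG(F_v)=\rH(F_v)=\GL_n(F_v),\qquad\nu=\det,\qquad \pi_v^\vee\cong\sigma_v^\vee\cong\Pi_w^\vee\cong\Pi_{\bar w}.\]
It also identifies $V_v^r$ with the space of pairs $\bx=(x,x^*)\in\rM_{n\times r}(F_v)\times\rM_{r\times n}(F_v)$, where $h\bx=(hx,x^*h^{-1})$.

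Write $n\times n$ matrices as $y=(x\,|\,z)$, with $x,z\in\rM_{n\times r}(F_v)$. The partial Fourier transform
\[\sF_v\colon\sS(\rM_n(F_v))\to\sS(V_v^r),\qquad \sF_v\phi'(x,x^*)=\int\phi'(x\,|\,z)\,\psi_v(-\tr x^*z)\,dz,\]
for the self-dual measure, identifies $\omega_v$ with its standard linear model (see \cite[\S 2.9]{GQT}):
\begin{equation}\label{linear}
((g,h)\phi')(y)=|\det g|^r\,|\det h|^{-r}\,\phi'(h^{-1}yg).
\end{equation}
For $v\in\sM_1$, the spherical vector is $\phi_v^\circ=\sF_v\one_{\rM_n(\sO_v)}$.

Let $P=MN\subset\GL_n(F_v)$ be the upper triangular parabolic subgroup of type $(r,r)$, and let $\eta=\smat{\varpi 1_r}{}{}{1_r}$. Write $x=\binom{x_1}{x_2}$ and $x^*=(x_1^*\ \,x_2^*)$ in $r\times r$ blocks. On the open set $\Omega_v\subset V_v^r$ where $x_2$ and $x_1^*$ are invertible, put
\[\Delta_v(\bx)=\det x_2/\det x_1^*.\]
An element $h=\smat{h_1}{*}{0}{h_2}\in P$ sends $(x_2,x_1^*)$ to $(h_2x_2,x_1^*h_1^{-1})$. So $P$ preserves $\Omega_v$, and
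\begin{equation}\label{Delta}
\Delta_v(h\bx)=\det h\cdot\Delta_v(\bx)\qquad(h\in P).
\end{equation}

\subsection{Special cycles over ring class fields}

\subsubsection{Weighted cycles}
Let $\sS_\Gamma=\sS\ot C^\infty(\Gamma)$ be the Schwartz space of $V^r_{\A^\infty}\times\Gamma$. It is a smooth representation of $\rH(\A^\infty)\times\Gamma$ under
\[(h\Phi)(\bx,t)=\Phi(h^{-1}\bx,\,t\,\nu(h)),\qquad(\gamma\Phi)(\bx,t)=\Phi(\bx,\gamma^{-1}t).\]

Let $T$ be as above, of rank $k$. Let $V'_T$ be the set of $\bx\in (V')^r$ that have moment matrix $T$ and span a space of dimension $k$. For such $\bx$, the lines orthogonal to $\bx$ form a ball $D_\bx\subset D$ of codimension $k$. Given $\Phi\in\sS_\Gamma^K$, consider the locally finite cycle on $D\times\rH(\A^\infty)/K$ whose restriction to $D\times hK$ is
\begin{equation}\label{cycle}
\sum_{\bx\in V'_T}\Phi(h^{-1}\bx,\nu(h))\,[D_\bx].
\end{equation}
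It is invariant under $\rU(V')(F)$, which acts freely, so it is the pullback of a cycle $Z_T^\circ(\Phi)$ on $X_K(\bC)$. With $\mathscr L$ the Hodge bundle, put
\[Z_T(\Phi)=c_1(\mathscr L^\vee)^{r-k}\frown Z^\circ_T(\Phi).\]
For $\Phi=\phi\ot1$, these are the weighted special cycles of \cite[\S 5]{Kud} and \cite[\S 3A]{Liu}, which are algebraic and defined over $E$.

\begin{lemm}\label{cycles}
This construction defines an $\rH(\A^\infty)\times\Gamma$-equivariant linear map
\[Z_T\colon\sS_\Gamma\to\varinjlim_{K,C}\Ch^r(X_{K,E_C})_{\Qpb}.\]
If $\Phi$ is integral and fixed by $K\times C$, then $Z_T(\Phi)$ comes from $\Ch^r(X_{K,E_C})_{\Zpb}$.
\end{lemm}

\begin{proof}
The Hodge bundle is equivariant and defined over $E$, so it is enough to treat the cycles $Z_T^\circ$. Formula \eqref{cycle} is compatible with pullback and with the action of $\rH(\A^\infty)$. At small enough level, $Z_T^\circ(\phi\ot\xi)$ is the product of $Z_T^\circ(\phi\ot1)$ with the locally constant function $\xi\circ\nu$. So it is algebraic, and the reciprocity law gives the $\Gamma$-equivariance. Finally, the multiplicities of $Z_T^\circ(\Phi)$ on $X_{K,\overline E}$ are sums of values of $\Phi$, and a $G_{E_C}$-invariant cycle with integral multiplicities is the base change of such a cycle over $E_C$.
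\end{proof}

\subsubsection{Projection to the $\rho$-component}
We use two known facts, as in \cite[Lemma 4.2]{cet}.
\begin{itemize}
\item For each $K$ there is a spherical Hecke operator $\mathsf s$, supported outside any given finite set of places, that kills $H^{2r}(X_{K,\overline E},\Qpb(r))$ and is the identity on $(\sigma^\vee)^K$ \cite[Proposition 6.9]{LL}.
\item The $p$-adic Abel--Jacobi classes of homologically trivial cycles lie in $H^1_g$ at the places above $p$ \cite[Theorem B]{NN}. Since $\rho$ is pure of weight $-1$ at all finite places, their images in $H^1(E_C,\rho)$ lie in $H^1_f(E_C,\rho)$.
\end{itemize}
We can therefore define
\[\cl\colon\varinjlim_{K,C}\Ch^r(X_{K,E_C})_{\Qpb}\to\sigma^\vee\ot\Sel,\qquad\cl(Z)=\mathrm{pr}_*\mathrm{AJ}(\mathsf sZ).\]
Any two choices of $\mathsf s$ commute, so they give the same map. By the functoriality of $\mathrm{AJ}$, it is $\rH(\A^\infty)\times\Gamma$-equivariant.

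For $a\in\GL_r(\A_E^\infty)$, put $\Phi^a(\bx,t)=\Phi(\bx a,\,t\det a^{\mathrm c}/\det a)$. We obtain equivariant maps
\[z_{T,a}\colon\sS_\Gamma\to\sigma^\vee\ot\Sel,\qquad z_{T,a}(\Phi)=\cl(Z_T(\Phi^a)).\]

\begin{lemm}\label{bounded}
Fix $K$ and a linear form $f$ on $\sigma^\vee$, not necessarily smooth. There is a $G_E$-stable lattice $\rho_0\subset\rho$ such that
\[f(z_{T,a}(\Phi))\in H^1_f(E_C,\rho_0)\]
for all $T$, $a$, $C$ and all integral $\Phi\in\sS_\Gamma^{K\times C}$.
\end{lemm}

\begin{proof}
Choose $e$ so that $p^e\mathsf s$ has integral coefficients and kills $H^{2r}(X_{K,\overline E},\Zpb(r))$, torsion included. Put $L=H^{2r-1}(X_{K,\overline E},\Zpb(r))$. For every $C$ and every $Z\in\Ch^r(X_{K,E_C})_{\Zpb}$, the Hochschild--Serre spectral sequence shows that $\mathrm{AJ}(p^e\mathsf sZ)$ comes from $H^1(E_C,L)$. By Lemma \ref{cycles} applied to $\Phi^a$, any stable lattice containing $p^{-e}f(\mathrm{pr}(L))$ will do.
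\end{proof}

\subsection{The Euler system}

\subsubsection{Theta cycles}
The next statement is the modularity hypothesis of \cite[\S 2.2]{D}, projected to $\sigma^\vee\ot\rho$. The volume factor there is absent because we use pullbacks rather than pushforwards.

\begin{hypo}\label{mod}
For each $\phi\in\sS$ there is an element $\Theta(\phi)\in\sH\ot\sigma^\vee\ot H^1_f(E,\rho)$ such that $c_{T,a}(\Theta(\phi))=z_{T,a}(\phi\ot1)$ for all $T$ and $a$.
\end{hypo}

The Theta cycles of \cite{cet} are the values of the resulting map
\[\Theta_\rho\colon\Lambda_\rho\to H^1_f(E,\rho),\qquad[\varphi\ot\phi\ot f]\mapsto(\varphi\ot f)(\Theta(\phi)_\pi).\]
We will let $f$ be any linear form on $\sigma^\vee$. The class $[\varphi\ot\phi\ot f]$ is then defined by averaging $f$ over an open compact subgroup fixing $\phi$. It does not depend on the subgroup, and the formula for $\Theta_\rho$ remains valid. The same convention applies locally.

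\subsubsection{Choices of test vectors}\label{test}
Let $v\in\wp$. We call a linear form $f$ on a smooth representation of $\GL_n(F_v)$ \emph{ordinary} if it is $N$-invariant and
\[q^{r^2}f\circ\eta=\alpha f\qquad\text{for some }\alpha\in\Zpb^\times .\]
We call $\rho$ \emph{exceptional} at $v$ if $\gamma(\WD(\rho_{\bar w}^+),\psi_v,s)$ has a pole at $s=0$. This does not happen when $\rho_{\bar w}$ is crystalline, since by purity all the Frobenius eigenvalues then have absolute value $q^{-1/2}$.

\begin{propto}\label{ordinary}
For $v\in\wp$, there exist $\varphi_v\in\pi_v^\vee$, a Schwartz function $\phi_v$ supported in $\Omega_v$, and an ordinary form $f_v$ on $\sigma_v^\vee$, all nonzero, such that $[\varphi_v\ot\phi_v\ot f_v]\in\Lambda_v$ vanishes if and only if $\rho$ is exceptional at $v$.
\end{propto}

We take these vectors at $v\in\wp$. At $v\notin\wp$, we take any $\varphi_v\ot\phi_v\ot f_v$ that generates $\Lambda_v$, subject to being the spherical triple at all $v\in\sM_1$ and at almost all other places. Let $\varphi,\phi,f$ be the tensor products, and let $\lambda=[\varphi\ot\phi\ot f]\in\Lambda_\rho$.

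We also fix a neat $K=\prod_vK_v$ fixing $\phi$, with $K_v=\GL_n(\sO_v)$ for $v\in\sM_1$ and $K_v$ a principal congruence subgroup of positive level for $v\in\wp$. (Neatness is achieved by shrinking $K$ above $p$.)

The element $\Theta(\phi)$ lies in $\sH'\ot\sigma^\vee\ot H^1_f(E,\rho)$ for some finite-dimensional $\sH'\subset\sH$. The Fourier coefficients span the dual of $\sH'$, so on $\sH'$ the form $\varphi((-)_\pi)$ equals a finite sum $\sum_ie_i\,c_{T_i,a_i}$. Put $z=\sum_ie_i\,z_{T_i,a_i}$. It is an equivariant map $\sS_\Gamma\to\sigma^\vee\ot\Sel$, and
\begin{equation}\label{base}
f(z(\phi\ot1))=\Theta_\rho(\lambda).
\end{equation}
This is our only use of Hypothesis \ref{mod}.

\subsubsection{The classes}
Let $m\in\sM[\wp]\cup\{0\}$. Let $R$ be the set of places of $\sM_1$ dividing $m$, with $R=\emptyset$ if $m=0$. Define a Schwartz function of $y_v\in\rM_n(F_v)$ for $v\in R$, of $\bx_v\in V_v^r$ for $v\notin R$, and of $t\in\Gamma$, by
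\begin{equation}\label{Phi}
\Phi'_m=\prod_{v\in R}\one_{K_v}(y_v)\cdot\prod_{v\notin R}\phi_v(\bx_v)\cdot\one_{C(m)}\Bigl(t\prod_{v\in R}\det y_v\prod_{v\in\wp}\Delta_v(\bx_v)\Bigr).
\end{equation}
On the support of the first two factors, $\det y_v$ and $\Delta_v(\bx_v)$ belong to $F_v^\times=\rT(F_v)$, and we take their images in $\Gamma$. Let
\[\Phi_m=\Bigl(\prod_{v\in R}\sF_v\Bigr)\Phi'_m\ \in\sS_\Gamma^{C(m)}.\]

\begin{defi}\label{def}
We put $\Theta_m=f(z(\Phi_m))\in H^1_f(E[m],\rho)$.
\end{defi}

Since $\Phi_0=\phi\ot1$, the assertions of Theorem \ref{A} on the base class follow from \eqref{base} and Proposition \ref{ordinary}. The rest of Theorem \ref{A} is the following statement. For $v\in\sM_1$ and the chosen $w\mid v$, put $P_w(X)=\det(1-X\,\Fr_w\mid\rho^*(1))$.

\begin{theo}\label{main}
We have $\Tr_{E[1]/E}\Theta_1=\Theta_0$, and the following properties hold.
\begin{enumerate}
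\item \emph{Integrality.} For some $G_E$-stable lattice $\rho_0\subset\rho$, we have $\Theta_m\in H^1_f(E[m],\rho_0)$ for all $m\in\sM[\wp]\cup\{0\}$.
\item \emph{Horizontal norm relations.} If $m\in\sM[\wp]$, $v\in\sM_1$ and $v\nmid m$, then
\[\Tr_{E[mv]/E[m]}\Theta_{mv}=P_w(\Fr_w)\,\Theta_m.\]
\item \emph{Vertical norm relations.} If $m\in\sM[\wp]$ and $v\in\wp$, then
\[\Tr_{E[mv]/E[m]}\Theta_{mv}=\Theta_m.\]
\end{enumerate}
\end{theo}

\subsection{Reduction to local statements}

\subsubsection{Integrality}\label{int}
For $v\in\wp$, put $N_0=K_v\cap N$. The operator $U_v=\sum_{b\in N_0/\eta N_0\eta^{-1}}b\,\eta$ acts on $N_0$-fixed vectors. It has $q^{r^2}$ terms, so $f_v\circ U_v=\alpha_vf_v$ for a unit $\alpha_v\in\Zpb^\times$.

\begin{propto}\label{jacquet}
If a vector $\Phi$ in a smooth representation of $\GL_n(F_v)$ is fixed by $K_v\cap P$, then $U_v^s\Phi$ is fixed by $K_v$ for all large $s$.
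\end{propto}

\begin{proof}[Proof of Theorem \ref{main}(1), assuming Proposition \ref{jacquet}]
The function $\Phi_m$ is fixed by
\[\prod_{v\notin\wp}K_v\times\prod_{v\in\wp}(K_v\cap P).\]
Indeed, the first two factors of \eqref{Phi} are fixed by $K$. For the third factor, there are three cases. If $v\in R$, then $K_v$ leaves $t\det y_v$ unchanged. If $v\in\wp$, then $K_v\cap P$ leaves $t\Delta_v(\bx_v)$ unchanged, by \eqref{Delta}. At any other place, $\nu(K_v)$ maps into $C(m)$.

Choose $e$ so that $p^e\phi$ is integral. Then $p^e\Phi'_m$ is integral for every $m$. For $v\in R$, each value of a transform $\sF_v\phi'$ is a finite sum of values of $\phi'$, multiplied by roots of unity and powers of $q$. As $v\nmid p$, it follows that $p^e\Phi_m$ is integral.

Put $U=\prod_{v\in\wp}U_v$ and $\alpha=\prod_{v\in\wp}\alpha_v$. For all $s\ge0$,
\[\Theta_m=\alpha^{-s}f(z(U^s\Phi_m)).\]
The function $p^eU^s\Phi_m$ is integral, being a sum of translates of $p^e\Phi_m$. For large $s$ it is fixed by $K\times C(m)$. As $\alpha$ is a unit and $z$ is a fixed finite combination of the $z_{T,a}$, Lemma \ref{bounded} gives a lattice independent of $m$.
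\end{proof}

\subsubsection{Horizontal norm relations}\label{horiz}
For $v\in\sM_1$, put $\phi_v^\bullet=\sF_v\one_{K_v}$. For $0\le i\le n$, let $\mathsf T_i=\sum h$ be the Hecke operator on $K_v$-fixed vectors, where $h\in\rH(F_v)$ runs over $K_v\smat{\varpi1_i}{}{}{1_{n-i}}K_v/K_v$.

\begin{propto}\label{tamagawa}
We have $\phi_v^\bullet=\sum_{i=0}^n(-1)^iq^{\binom i2-ir}\,\mathsf T_i\phi_v^\circ$.
\end{propto}

\begin{proof}[Proof of Theorem \ref{main}(2), assuming Proposition \ref{tamagawa}]
As $v\nmid m$, we can write $\Phi_m=\phi_v^\circ\ot\Phi^v$, where $\Phi^v$ is a function of the other variables. Summing the translates of $\Phi'_{mv}$ over $C(m)/C(mv)$ replaces $\one_{C(mv)}$ by $\one_{C(m)}$ in \eqref{Phi}. The factor $\det y_v\in\sO_v^\times$ maps into $C(m)$, so it can then be omitted. Hence
\[\sum_{\gamma\in C(m)/C(mv)}\gamma\Phi_{mv}=\phi_v^\bullet\ot\Phi^v=\sum_{i=0}^n(-1)^iq^{\binom i2-ir}\,\Fr_w^i\,\mathsf T_i\Phi_m .\]
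For the second equality, note that $(h,\nu(h))\in\rH(F_v)\times\Gamma$ acts on the variable $\bx_v$ alone, and that $\nu(h)=\Fr_w^i$ in $\Gamma/C(m)$ for each $h$ occurring in $\mathsf T_i$.

Let $B$ be the endomorphism $\Fr_w$ of $\rho^*(1)$. The Satake parameter of $\sigma_v^\vee=\Pi_w^\vee$ is $q^{1/2}B$, so $\mathsf T_i$ acts on $(\sigma^\vee)^{K_v}$ by the scalar
\[q^{i(n-i)/2}\,q^{i/2}\tr(\wedge^iB)=q^{ir-\binom i2}\tr(\wedge^iB).\]
Applying $f\circ z$ gives
\[\Tr_{E[mv]/E[m]}\Theta_{mv}=\sum_{i=0}^n(-1)^i\tr(\wedge^iB)\,\Fr_w^i\,\Theta_m=P_w(\Fr_w)\,\Theta_m.\qedhere\]
\end{proof}

\subsubsection{Vertical norm relations}
These need no local input.

\begin{proof}[End of the proof of Theorem \ref{main}]
For $v\in\wp$, the formulas \eqref{Phi} for $mv$ and for $m$ differ only in the subgroups $C(mv)\subset C(m)$. Therefore $\sum_{\gamma\in C(m)/C(mv)}\gamma\Phi_{mv}=\Phi_m$. For the same reason, $\sum_{\gamma\in\Gamma/C(1)}\gamma\Phi_1=\Phi_0$. Now apply $f\circ z$.
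\end{proof}

\subsection{The projected classes}\label{variant}
This subsection is not needed for Theorem \ref{A}. It shows that the same argument applies when, as in \cite{D}, the generating series over all the fields $E[m]$ are taken to be modular and are projected to $\pi$. Let $g\in\rG(\A^\infty)$ act on $\sS_\Gamma=\sS\ot C^\infty(\Gamma)$ by $\omega(g)\ot\nu(g)$.

\begin{prop}\label{projected}
Suppose that there is a $\rG(\A^\infty)$-equivariant map $\Theta\colon\sS_\Gamma\to\sH\ot\sigma^\vee\ot\Sel$ with $c_{T,a}\circ\Theta=z_{T,a}$ for all $T,a$. At each $v\in\wp$, take any $\phi_v$ supported in $\Omega_v$, and any ordinary forms $\varphi_v$ on $\pi_v$ and $f_v$ on $\sigma_v^\vee$. Then Theorem \ref{main} holds for the classes $(\varphi\ot f)(\Theta(\Phi_m)_\pi)$.
\end{prop}

\begin{proof}
The map $\Theta$ is $\rH(\A^\infty)\times\Gamma$-equivariant because its Fourier coefficients are, and the proofs of the norm relations used no other property of $z$.

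For integrality, let $K'\subset\rG(\A^\infty)$ and $U'=\prod_{v\in\wp}U'_v$ be the analogues of $K$ and $U$. For $v\in\wp$, the group $N\subset\rG(F_v)$ acts on functions of $\bx_v$ through multiplication by a character depending on $\bx_v$. The element $g\in M$ attached to $a\in\GL_r(E_v)$ sends $\Phi$ to $|\det a|_E^r\Phi^a$, and $\Delta_v(\bx a)=\nu(g)\Delta_v(\bx)$. Together with \eqref{linear}, this shows as in \S\ref{int} that $\Phi_m$ is fixed by $\prod_{v\notin\wp}K'_v\times\prod_{v\in\wp}(K'_v\cap P)$. The operator $U'_v$ preserves integrality: $\eta$ contributes a factor $q^{-r^2}$, and the sum over $b$ is a character sum equal to $q^{r^2}$ or $0$.

So, at the cost of a unit, we may replace $\Phi_m$ by $(U'U)^s\Phi_m$. This function has denominator at most $p^e$, and for large $s$ it is fixed by $K'\times K\times C(m)$. On the finite-dimensional space $\sH^{K'}$, the form $\varphi((-)_\pi)$ is a fixed finite combination of Fourier coefficients. We conclude by Lemma \ref{bounded}.
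\end{proof}

\begin{rema}
The proposition covers the test vectors of \cite[\S 3]{D}. At $\sM_1$ they are the same as ours. At $\wp$, the function $\phi^{(0)}$ of \emph{loc.\ cit.} is supported in $\Omega_v$, and $\phi^{(s)}$ is a unit multiple of $(U'_vU_v)^s\phi^{(0)}$. The `anti-ordinary' vectors are linear forms at a fixed level, on which $U'_v$ and $U_v$ act by units. Such forms factor through the Jacquet module \cite[\S\S 3.3, 4.1]{Cas}, so they extend to ordinary forms.
\end{rema}

\section{Local study}\label{local}

It remains to prove Propositions \ref{ordinary}, \ref{jacquet} and \ref{tamagawa}. We fix $v\in\sM_1\cup\wp$ and omit it from the notation.

\subsection{Preliminaries}\label{GJ}
We recall the results of Godement and Jacquet (\cite[Theorems 3.3, 3.4]{GJ}, \cite[\S\S 1--3]{Jac}). Let $\tau$ be a representation of $\GL_k(F)$ that is irreducible or, more generally, a normalised parabolic induction $\mu_1\times\dots\times\mu_j$ of irreducible ones. For a matrix coefficient $\beta$ of $\tau$ and $\Psi\in\sS(\rM_k(F))$, the integral
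\[\zeta(s,\Psi,\beta)=\int_{\GL_k(F)}\Psi(A)\,\beta(A)\,|\det A|^{s+k/2}\,d^\times A,\qquad d^\times A=|\det A|^{-k}dA,\]
converges absolutely for $\mathrm{Re}\,s\gg0$ and is rational in $q^{-s}$. It is regular at $s=0$ if $\tau$ is tempered. With $\widehat\Psi(A')=\int\Psi(A)\psi(\tr A'A)\,dA$ and $\check\beta(A)=\beta(A^{-1})$, it satisfies
\begin{equation}\label{FE}
\zeta(-s,\widehat\Psi,\check\beta)=\prod_i\gamma(s+1/2,\mu_i,\psi)\cdot\zeta(s,\Psi,\beta).
\end{equation}

Identify $\pi^\vee$ with the tempered representation $\sigma^\vee$. By \eqref{linear}, the trilinear form
\[\theta(\varphi\ot\sF\phi'\ot f)=\zeta\bigl(0,\phi',\,y\mapsto f(y\varphi)\bigr)\]
on $\pi^\vee\ot\sS(V^r)\ot\sigma$ is invariant. It is nonzero, as one sees by taking $\phi'$ supported near the identity. So it defines an isomorphism from the line $\Lambda$ to $\Qpb$.

\subsection{Norm relations at places in $\sM_1$}

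\begin{proof}[Proof of Proposition \ref{tamagawa}]
By \eqref{linear}, each $h$ occurring in $\mathsf T_i$ sends $\one_{\rM_n(\sO)}$ to $q^{ir}\one_{h\rM_n(\sO)}$. So the claim is Tamagawa's identity \cite{Tam}
\[\one_{\GL_n(\sO)}=\sum_{i=0}^n(-1)^iq^{\binom i2}\sum_{h\text{ in }\mathsf T_i}\one_{h\rM_n(\sO)},\]
whose proof we recall. Both sides vanish outside $\rM_n(\sO)$. Let $y\in\rM_n(\sO)$ have corank $j$ modulo $\varpi$. The inner sum at $y$ counts the subspaces of codimension $i$ in $(\sO/\varpi)^n$ that contain the image of $y$, so it is the Gaussian coefficient $\binom ji_q$. By the $q$-binomial theorem,
\[\sum_i(-1)^iq^{\binom i2}\binom ji_q=\prod_{l=0}^{j-1}(1-q^l),\]
which is $1$ if $j=0$ and $0$ otherwise.
\end{proof}

\subsection{Integrality and test vectors at places in $\wp$}

\subsubsection{Jacquet's lemma}
The following argument is classical; see \cite[\S 3.3]{Cas}.

\begin{proof}[Proof of Proposition \ref{jacquet}]
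Write $e_J$ for the average over a compact group $J$. The Iwahori decomposition $K=N_0M_0\overline N_0$ gives $e_K=e_{N_0}e_{M_0}e_{\overline N_0}$. The vector $\eta^s\Phi$ is fixed by $M_0$, as $\eta$ is central in $M$. For large $s$ it is also fixed by $\overline N_0$, because the groups $\eta^{-s}\overline N_0\eta^s$ shrink to the identity. Then
\[U^s\Phi=q^{sr^2}e_{N_0}\eta^s\Phi=q^{sr^2}e_K\eta^s\Phi.\qedhere\]
\end{proof}

\subsubsection{Ordinary forms}
Put $W^\pm=\WD(\rho_{\bar w}^\pm)$.

\begin{lemm}\label{form}
There is a nonzero ordinary form $f$ on $\sigma^\vee$ such that, for each $u\in\sigma^\vee$, the function
\[\beta_u(A)=|\det A|^{-r/2}f\bigl(\smat A{}{}{1_r}u\bigr)\]
is a matrix coefficient of $\sigma^+=\mu_1\times\dots\times\mu_j$. Here the $\mu_i$ are the supercuspidal representations attached to the irreducible constituents of $W^+$, suitably ordered.
\end{lemm}

\begin{proof}
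The Hodge--Tate weights of $\rho^+_{\bar w}$ are $-r,\dots,-1$, and those of $\rho^-_{\bar w}$ are $0,\dots,r-1$. By weak admissibility \cite{Fon}, the eigenvalues of a geometric Frobenius $\Fr$ have negative $p$-adic valuation on $W^+$ and non-negative valuation on $W^-$, and
\[\alpha:=q^{r(r+1)/2}\det(\Fr\mid W^+)\in\Zpb^\times .\]
We take $\Fr$ to correspond to $\varpi$.

On an irreducible representation of the Weil group, some power of $\Fr$ is a scalar, so all its eigenvalues have the same valuation, called the slope. List the irreducible constituents of $W^+\oplus W^-$ by non-decreasing slope, and let $\mu_1,\dots,\mu_k$ be the corresponding supercuspidal representations. They form the supercuspidal support of $\sigma^\vee\cong\Pi_{\bar w}$, and those coming from $W^+$ are the first ones, say $\mu_1,\dots,\mu_j$. Twisting by $|\det|$ lowers the slope, so $\mu_{i'}\not\cong\mu_i|\det|$ whenever $i<i'$.

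Under this condition, the unique irreducible subrepresentation of $\mu_1\times\dots\times\mu_k$ is the generic irreducible representation with that support \cite[Theorems 6.1, 8.1]{Zel}. Now $\Pi_{\bar w}$ is generic, because $\Pi$ is cuspidal. So $\sigma^\vee$ embeds in $\sigma^+\times\sigma^-$, where $\sigma^-=\mu_{j+1}\times\dots\times\mu_k$. Frobenius reciprocity gives a nonzero $P$-equivariant map
\[\sigma^\vee\to\sigma^+|\det|^{r/2}\boxtimes\sigma^-|\det|^{-r/2},\]
with $N$ acting trivially on the target. Let $f$ be its composition with a product of smooth linear forms on $\sigma^+$ and $\sigma^-$, chosen so that $f\ne0$. Then $f$ is $N$-invariant, and each $\beta_u$ is a matrix coefficient of $\sigma^+$. The central character of $\sigma^+$ takes the value $q^{r/2}\det(\Fr\mid W^+)$ at $\varpi$. Hence
\[q^{r^2}f\circ\eta=q^{r^2}\,q^{-r^2/2}\,q^{r/2}\det(\Fr\mid W^+)\,f=\alpha f.\qedhere\]
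\end{proof}

\subsubsection{Local nonvanishing}\label{nv}

\begin{proof}[Proof of Proposition \ref{ordinary}]
Take $f$ as in Lemma \ref{form}, and $u\in\sigma^\vee$ with $f(u)=1$. Let $J\subset\GL_r(\sO)$ be an open subgroup on which $\beta_u=1$, and define $\Psi\in\sS(\rM_r(F))$ by $\widehat\Psi=\one_J$. Choose $e\ge1$ such that $u$ is fixed by $1+\varpi^e\rM_n(\sO)$ and $\Psi$ is invariant under translation by $\varpi^e\rM_r(\sO)$. Put
\[\varphi=\smat0110u,\qquad\phi=\sF\phi',\qquad
\phi'\mat{x_1}{z_1}{x_2}{z_2}=\begin{cases}\Psi(z_1)&\text{if }x_1,\ x_2-1,\ z_2\in\varpi^e\rM_r(\sO),\\0&\text{otherwise.}\end{cases}\]
On the support of $\phi$ we have $x_2\in1+\varpi^e\rM_r(\sO)$ and $-x_1^*\in J$. So $\phi$ is supported in $\Omega$.

For an invertible $y=\smat{x_1}{z_1}{x_2}{z_2}$ satisfying the three congruences, put $A=z_1-x_1x_2^{-1}z_2$. Then
\[y\mat0110=\mat1{x_1x_2^{-1}}01\mat A001\mat10{z_2}{x_2}.\]
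The first factor on the right fixes $f$, and the last one fixes $u$. Therefore
\[f(y\varphi)=|\det A|^{r/2}\beta_u(A),\qquad|\det y|=|\det A|,\qquad\phi'(y)=\Psi(A).\]
Change the variable $z_1$ to $A$, and integrate over $x_1,x_2,z_2$. For some constant $c\ne0$ and for $\mathrm{Re}\,s\gg0$, we get an equality of absolutely convergent integrals, which \eqref{FE} evaluates:
\[\int_{\GL_n(F)}\phi'(y)\,f(y\varphi)\,|\det y|^{s+r}\,d^\times y=c\,\zeta(s,\Psi,\beta_u)=\frac{c\cdot\mathrm{vol}(J)}{\gamma(W^+,\psi,s)}.\]
The left-hand side is unchanged if we average $f$ over an open compact subgroup of $\rH(F)$ fixing $\phi'$. So the value of its continuation at $s=0$ is $\theta([\varphi\ot\phi\ot f])$. This vanishes exactly when $\gamma(W^+,\psi,s)$ has a pole at $s=0$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\end{document}
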